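\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\pf}{{\noindent\it Proof.~}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vS}{{\bf S}}
\newcommand{\vF}{{\bf F}}
\newcommand{\vQ}{{\bf Q}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pt}{\partial_t}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iT}{\int_0^T}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ls}{\lesssim}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{Mixtures: global classical solutions for large data\\ in two dimensions}
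\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study a heat-conducting, reacting mixture of $n$ compressible ideal gases with different molar masses on the two-dimensional torus. The diffusion fluxes have the Fick--Onsager form with an arbitrary constant mobility matrix, and the bulk viscosity is a sufficiently high power of the density. We prove that all smooth positive initial data, of any size, generate a unique global smooth solution. The pressure obeys the Boyle law, with no cold or radiative part, and the reactions may be of any fixed order. The main step is a bound on the density which does not require differentiating the pressure. This bound also holds for mobilities that depend on the state.

\section{Introduction}

The subject of this paper is the system governing a viscous, heat-conducting mixture of $n$ reacting gases:
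\begin{equation}\label{sys}
\begin{aligned}
&\pt\vr+\Div(\vr\vu)=0,\\
&\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)-\Div\vS+\nabla\pi={\bf 0},\\
&\pt(\vr E)+\Div(\vr E\vu+\pi\vu+\vQ-\vS\vu)=0,\\
&\pt\vr_k+\Div(\vr_k\vu)+\Div\vF_k=\omega_k,\qquad k=1,\dots,n.
\end{aligned}
\end{equation}
The unknowns are the species densities $\vr_k$, the velocity $\vu$ and the temperature $\vt$. The total density is $\vr=\sum_k\vr_k$ and the mass fractions are $Y_k=\vr_k/\vr$. The pressure $\pi$, the specific total energy $E$, the viscous stress $\vS$, the heat flux $\vQ$, the diffusion fluxes $\vF_k$ and the production rates $\omega_k$ are specified in Section~\ref{s2}. The space domain is $\Omega=\R^2/\mathbb Z^2$.

Global smooth solutions of such systems exist for data close to an equilibrium; see Giovangigli \cite[Chapter 9]{G}. The wish to remove this restriction motivated the work of Zatorska \cite{Z}, which is our starting point. She proved sequential stability of variational entropy solutions in three dimensions, for a pressure that depends on the composition, under the Bresch--Desjardins relation and with a singular cold pressure. Weak solutions of a related model were constructed in \cite{MPZ}. For Fick--Onsager fluxes, weak solutions were obtained in the isothermal case by Dreyer, Druet, Gajewski and Guhlke \cite{DDGG}. Sequential stability in the heat-conducting case was shown recently by Bul\'\i\v cek, J\"ungel, Pokorn\'y and Zamponi \cite{BJPZ}. These results give neither uniqueness nor regularity.

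Strong solutions of compressible flows with cross-diffusion are known for short times or near equilibrium \cite{BoD,Dr,PSZ}. For large data, Bothe \cite{Bo} recently obtained global strong solutions of the Maxwell--Stefan equations with three species or with additive friction coefficients. There the mixture is at rest, with constant temperature and pressure.

More is known for a single gas in two dimensions. Vaigant and Kazhikhov \cite{VK} proved that barotropic flows stay smooth if the shear viscosity is constant and the bulk viscosity is $\vr^\beta$, $\beta>3$. Huang and Li \cite{HL} reached $\beta>4/3$; see \cite{FHL,FJLL} for the latest developments. Lei and Song \cite{LS} have now treated a single heat-conducting gas. Their work and \cite{VK,HL} are the closest to ours, and we claim no novelty for $n=1$.

We prove global well-posedness for large data for any number of species with arbitrary molar masses. To our knowledge, this is the first such result for a multidimensional compressible mixture with cross-diffusion. There are two obstacles.

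First, the density bounds of \cite{VK,HL} rest on an $H^1$ estimate for the velocity in which the pressure is differentiated along the flow. For a mixture, this derivative contains second derivatives of the temperature and of the chemical potentials. They cannot be removed by integration by parts, because the bulk viscosity is not known to be regular. We show instead that the energy and entropy estimates give the pressure a small amount of regularity along the flow. By interpolation, the velocity is then slightly better than $L^2(0,T;H^1)$. The resulting bound is exponential in a power of $\sup\vr$, but it enters the equation for the density only through its logarithm.

Second, the species equations are strongly coupled, they contain second derivatives of $\vr$, and they have no maximum principle. Even without flow, the general theory of such systems gives only partial regularity \cite{Hy}. We use two estimates for the material derivatives of the chemical potentials. The second one is critical in two dimensions and closes with a logarithmic loss.

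The result has limitations. It is two-dimensional, the exponent $\beta$ is large, and we do not study the limit $t\to\infty$. The mobility matrix is non-degenerate, as in \cite{DDGG,BJPZ}, so the degenerate matrix of \cite{Z} is not covered.

Section~\ref{s2} lists the constitutive relations and Section~\ref{s3} states the results. In Section~\ref{s4} we bound the density. Section~\ref{s5} contains the estimates that use a constant mobility, and Section~\ref{s6} completes the proof.

\section{Constitutive relations and main hypotheses}\label{s2}

\noindent{\bf Thermal equation of state.} As in \cite{Z}, but without the cold components,
\begin{equation}\label{eos}
\pi=\vt\sum_{k=1}^n\frac{\vr_k}{m_k},\qquad E=\frac12|\vu|^2+c_v\vt+\sum_{k=1}^nY_ke_k^{st}.
\end{equation}
The molar masses $m_k>0$, the specific heat $c_v>0$ and the formation energies $e_k^{st}\in\R$ are arbitrary constants.

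\medskip\noindent{\bf The stress tensor.} With ${\bf D}(\vu)=\frac12(\nabla\vu+\nabla\vu^T)$ and a constant $\mu>0$,
\begin{equation}\label{stress}
\vS=2\mu{\bf D}(\vu)+\nu(\vr)\Div\vu\,\mathbb I,\qquad\nu(\vr)=\vr^\beta .
\end{equation}
We write $\lambda=2\mu+\nu(\vr)$.

\medskip\noindent{\bf The species diffusion fluxes.} Let $X=\{z\in\R^n:\sum_kz_k=0\}$. We take
\begin{equation}\label{flux}
\vF_k=-\sum_{l=1}^n\frac{M_{kl}}{m_l}\nabla\log\vr_l ,
\end{equation}
where the mobility matrix $M$ satisfies, for some positive constants $\underline M$ and $\overline M$,
\begin{equation}\label{mob}
M=M^T,\qquad\sum_lM_{kl}=0,\qquad\underline M|z|^2\le Mz\cdot z\le\overline M|z|^2\quad\mbox{for }z\in X.
\end{equation}
Unless all $m_k$ are equal, the fluxes contain a multiple of $\nabla\log\vr$, which accounts for pressure diffusion.

\medskip\noindent{\bf The heat flux.} We assume that
\begin{equation}\label{heatflux}
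\vQ=\sum_{k=1}^ne_k^{st}\vF_k-\kappa(\vt)\nabla\vt,\qquad
\underline\kappa(1+\vt^\alpha)\le\kappa(\vt)\le\overline\kappa(1+\vt^\alpha),
\end{equation}
where $\kappa$ is smooth, $\underline\kappa,\overline\kappa>0$ and $\alpha\ge2$.

\medskip\noindent{\bf The entropy production.} The Gibbs functions associated with \eqref{eos} satisfy $g_k/\vt=e_k^{st}/\vt-c_v\log\vt+m_k^{-1}\log\vr_k+{\rm const}$. The entropy production rate is therefore
$$\frac{\vS:\nabla\vu}{\vt}+\frac{\kappa|\nabla\vt|^2}{\vt^2}+\sum_{k,l}M_{kl}\frac{\nabla\log\vr_k}{m_k}\cdot\frac{\nabla\log\vr_l}{m_l}-\sum_k\frac{g_k\omega_k}{\vt}.$$
Thus \eqref{flux} and \eqref{heatflux} agree with the second law. They are the Fick--Onsager relations of \cite{BJPZ} with thermal diffusion coefficients $\sum_lM_{kl}e_l^{st}$.

\medskip\noindent{\bf The species production rates.} The $\omega_k$ are smooth functions of $(\vt,\vr_1,\dots,\vr_n)\in[0,\infty)^{n+1}$ which vanish if $\vt=0$ or $\vr=0$. For some $N\ge0$ they satisfy
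\begin{equation}\label{rates}
\sum_k\omega_k=0,\qquad\omega_k\ge0\ \mbox{ if }\vr_k=0,\qquad
|\partial_{\vr_l}\omega_k|+\vr^{-1}|\partial_\vt\omega_k|\le C(1+\vr)^N .
\end{equation}
It follows that
\begin{equation}\label{rates2}
|\omega_k|\le C\vr\min\{1,\vt\}(1+\vr)^N,\qquad\omega_k\ge-C\vr_k(1+\vr)^N.
\end{equation}
This covers every mass-conserving mass-action network of order at most $N+1$ with Arrhenius rate constants $Ae^{-E_a/\vt}$, $E_a>0$. Detailed balance is allowed but not needed.

\medskip\noindent{\bf Initial data.} We assume that
\begin{equation}\label{data}
\vr_k^0,\ \vu^0,\ \vt^0\in C^\infty(\Omega),\qquad\vr_k^0>0,\quad\vt^0>0 .
\end{equation}

\section{Classical solutions and main result}\label{s3}

By a {\it classical solution} on $[0,T_*)$ we mean a solution of \eqref{sys} that is of class $C^\infty([0,T_*)\times\Omega)$ and has $\vr_k>0$, $\vt>0$.

\begin{Theorem}\label{main}
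For every $N\ge0$ there is a number $\beta_0\geq 2$, depending only on $N$, with the following property. Assume \eqref{eos}--\eqref{rates} with $\beta>\beta_0$ and with a constant matrix $M$. Then for all data \eqref{data} system \eqref{sys} has a unique classical solution on $[0,\infty)$.
\end{Theorem}

The first half of the proof does not use that $M$ is constant.

\begin{Theorem}\label{dens}
Assume \eqref{eos}--\eqref{rates} with $\beta>\beta_0$, and let $M$ be a smooth function of $(\vt,\vr_1,\dots,\vr_n)$ satisfying \eqref{mob}. Every classical solution on $[0,T_*)$, $T_*<\infty$, has bounded density. Moreover $\nabla\vu\in L^{p_0}((0,T_*)\times\Omega)$ for an absolute constant $p_0>2$.
\end{Theorem}

\noindent{\bf Change of variables.} Following \cite{DDGG,BoD}, let $q$ be the orthogonal projection onto $X$ of the vector $(m_k^{-1}\log\vr_k)_k$. Then
\begin{equation}\label{Rdef}
\vr_k=\cR_k(\vr,q):=\exp\big(m_k(q_k+\xi)\big),
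\end{equation}
where $\xi=\xi(\vr,q)$ is determined by $\sum_k\cR_k=\vr$. The map $\cR$ is a diffeomorphism of $(0,\infty)\times X$ onto $(0,\infty)^n$, and
$$\partial_\vr\cR_k=\frac{m_k\vr_k}{\sum_jm_j\vr_j},\qquad
\partial_{q_l}\cR_k=m_k\vr_k\delta_{kl}-\frac{m_k\vr_k\,m_l\vr_l}{\sum_jm_j\vr_j}.$$
In particular $D_q\cR$ is symmetric and positive definite on $X$, and $D_q\cR\le C\vr$.

We write $\dot f=\pt f+\vu\cdot\nabla f$, $\delta=\Div\vu$ and $K=\int_0^\vt\kappa$. The last two equations of \eqref{sys} become
\begin{align}
c_v\vr\dot\vt&=\Delta K+h,\qquad h=\vS:\nabla\vu-\pi\delta-\sum_ke_k^{st}\omega_k,\label{T}\\
\vr\dot Y&=\Div(M\nabla q)+\omega,\qquad\vr\dot Y=D_q\cR\,\dot q+(\cR-\vr\,\partial_\vr\cR)\delta .\label{Y}
\end{align}
In the unknowns $(\vr,\vu,\vt,q)$ the system is thus symmetric hyperbolic--parabolic. We use the local theory of such systems \cite{VH,K}, whose proof is the same on the torus, in the following form. Smooth data generate a unique classical solution on some time interval. The length of this interval depends only on the $H^4$ norm of the data and on a compact subset of $\{\vr>0,\ \vt>0\}$ containing their range.

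\medskip\noindent{\bf Standard inequalities.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\bar f$ for the mean of $f$, and $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$. For $2<p<\infty$,
\begin{gather}
\|f\|_p\le C_p\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\qquad\|f\|_p\le C_p\|f\|_1^{1/p}\|f\|_{H^1}^{1-1/p},\qquad\|f\|_p\le C\sqrt p\,\|f\|_{H^1},\label{GN}\\
\|f\|_\infty\le C_p(1+\|f\|_{H^1})\log^{1/2}(e+\|f\|_{W^{1,p}}),\label{BW}\\
\Big|\iO f\{g_1,g_2\}\Big|\le C\|\nabla f\|_2\|\nabla g_1\|_2\|\nabla g_2\|_2,\label{Wente}\\
\|\nabla\vv\|_\infty\le C_p(1+\|\Div\vv\|_\infty+\|\curl\vv\|_\infty)\log(e+\|\nabla^2\vv\|_p).\label{BKM}
\end{gather}
See \cite{BW}, \cite{CLMS} and \cite{BKM} for the last three. We also use $\|\nabla\vv\|_p\le C_p(\|\Div\vv\|_p+\|\curl\vv\|_p)$. The last inequality in \eqref{GN}, with $p=3+\log(1/|U|)$, gives for every measurable $U\subset\Omega$ of positive measure
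\begin{equation}\label{Poin}
\Big|\bar f-\frac1{|U|}\int_Uf\Big|\le C\log^{1/2}(e/|U|)\,\|\nabla f\|_2 .
\end{equation}

\section{A priori estimates}\label{s4}

In this section we prove Theorem~\ref{dens}. Fix $T\in[T_*/2,T_*)$ and put
$$R=\max\Big\{2,\ \sup_{[0,T]\times\Omega}\vr\Big\}.$$
The letter $C$ denotes constants that may depend on the data, on $T_*$ and on all constitutive parameters, including $\beta$, but not on $T$. We write $f\ls g$ if $f\le CR^cg$, and we denote by $\Xi$ any quantity of the form $\exp(CR^c)$. Here {\it the exponent $c$ depends only on $N$}. Powers of $R$ that depend on $\beta$ are always displayed, except that they may be absorbed in $\Xi$.

Since the total mass is conserved, the Poincar\'e inequality gives $\|f\|_{H^1}\ls\|\nabla f\|_2+\iO\vr|f|$.

\subsection{The energy-entropy estimates}

\begin{Lemma}\label{Lenergy}
Let $V=(1+\vt)^{(2\alpha+1)/4}$. Then $\sup_t\iO\vr(|\vu|^2+\vt)\le C$, $\|q\|_{H^1}\ls1+\|\nabla q\|_2$, and
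$$\iT\Big(\iO\vS:\nabla\vu+\|\vu\|_{H^1}^2+\|V\|_{H^1}^2+\|\vt\|_{H^1}^2+\|\vt\|_4^{5/2}+\|h\|_1+\|q\|_{H^1}^2\Big)\dt\ls1 .$$
\end{Lemma}

\pf The first bound is the conservation of total energy. Testing the momentum equation with $\vu$ and using $\iO\vS:\nabla\vu=\iO(\mu|\nabla\vu|^2+(\mu+\nu)\delta^2)$, we get
$$\iT\!\!\iO\big(\vS:\nabla\vu+|h|\big)\ls1+\iT\!\!\iO\vt^2 .$$
Testing \eqref{T} with $(1+\vt)^{-1/2}$ gives
$$2c_v\Dt\iO\vr(1+\vt)^{1/2}=\frac12\iO\frac{\kappa|\nabla\vt|^2}{(1+\vt)^{3/2}}+\iO\frac h{(1+\vt)^{1/2}},$$
and the first integrand on the right is comparable to $|\nabla V|^2$. By Chebyshev's inequality, a set $\{\vt\le C\}$ carries half of the mass, so its measure is at least $1/(CR)$. Hence $\|V\|_{H^1}\ls1+\|\nabla V\|_2$ by \eqref{Poin}. Since $\vt^{5/4}\le V$, the quantity $I=\iT\|V\|_{H^1}^2\dt$ satisfies $I\ls1+I^{4/5}$. This proves all assertions that do not involve $q$.

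Next we test the species equations with $(1+\log\vr_k)/m_k$ and add:
$$\Dt\iO\sum_k\frac{\vr_k\log\vr_k}{m_k}+\iO M\nabla q:\nabla q=\iO\sum_k\frac{\omega_k(1+\log\vr_k)-\vr_k\delta}{m_k}\ls1+\|\delta\|_2 .$$
Here we used \eqref{rates2}. Thus $\iT\|\nabla q\|_2^2\dt\ls1$.

By \eqref{rates2} we also have $\iO\vr_k\ge1/\Xi$. So the set $U_k=\{\vr_k\ge\frac12\iO\vr_k\}$ has measure at least $1/\Xi$. On $U_k$ we have $q_l-q_k=m_l^{-1}\log\vr_l-m_k^{-1}\log\vr_k\ls1$ for every $l$. Now \eqref{Poin} gives $\bar q_l-\bar q_k\ls1+\|\nabla q\|_2$ for all $k,l$. As $\bar q\in X$, this bounds $|\bar q|$. $\Box$

\subsection{Approximation of the pressure}

We approximate $\pi$ by functions whose material derivative is under control. The argument is a quantitative form of the monotonicity method of Alt and Luckhaus \cite{AL}, applied at fixed total density.

\begin{Lemma}\label{Lapprox}
There is $\ep_0=\ep_0(T_*)\in(0,1)$ such that for every $\ep\in(0,\ep_0]$ there is a smooth function $\pi_\ep$ on $[0,T]\times\Omega$ with
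$$\iT\|\pi-\pi_\ep\|_2^2\dt\ls\ep^{1/3},\qquad|\pi_\ep|\ls\ep^{-40},\qquad|\dot\pi_\ep|\ls\ep^{-40}(1+|\vu|+|\delta|).$$
\end{Lemma}

\pf {\it Step 1.} Let $z=(z_0,q)$ with $z_0=\log(1+\vt)$, and define
$$\Phi(\vr,z)=\big(\vr z_0,\ \cR(\vr,q)\big),\qquad\Pi(\vr,z)=(e^{z_0}-1)\sum_k\frac{\cR_k(\vr,q)}{m_k}.$$
Then $\pi=\Pi(\vr,z)$. The matrix $D_z\Phi$ is symmetric with $0\le D_z\Phi\le C\vr$ on $\R\times X$. Therefore
\begin{equation}\label{mono}
|\Phi(\vr,z)-\Phi(\vr,z')|^2\le C\vr\,\big(\Phi(\vr,z)-\Phi(\vr,z')\big)\cdot(z-z').
\end{equation}

Put $\ell(t)=1+\|V\|_{H^1}^2+\|h\|_1+\|\nabla q\|_2+\|\delta\|_2$, so that $\iT\ell\dt\ls1$. For smooth $\varphi$ and $\tilde z$ independent of time we have
\begin{equation}\label{weaktime}
\Big|\Dt\iO\Phi(\vr,z)\cdot\varphi\Big|\ls\ell\,\|\varphi\|_{W^{1,\infty}},\qquad
\Big|\Dt\iO\Phi(\vr,\tilde z)\cdot\varphi\Big|\ls\ell\,(1+\|\tilde z\|_{W^{1,\infty}})\|\varphi\|_{W^{1,\infty}}.
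\end{equation}
The first bound follows from the species equations and from
$$c_v\vr\dot z_0=\Div\frac{\kappa\nabla\vt}{1+\vt}+\frac{\kappa|\nabla\vt|^2}{(1+\vt)^2}+\frac h{1+\vt},$$
because $\kappa|\nabla\vt|/(1+\vt)\le CV|\nabla V|$ and $\kappa|\nabla\vt|^2/(1+\vt)^2\le C|\nabla V|^2$. The second follows from
$$\pt\Phi(\vr,\tilde z)+\Div(\Phi(\vr,\tilde z)\vu)=D_z\Phi\,(\vu\cdot\nabla\tilde z)+(\Phi-\vr\,\partial_\vr\Phi)\delta .$$

{\it Step 2.} Let $\eta=\ep^9$ and $\tau=\eta^3$, and choose $\ep_0$ so that $\tau\le T_*/2$. A superscript $\eta$ denotes mollification in space at scale $\eta$. Call a time $s$ {\it good} if $\|\vt(s)\|_{H^1}+\|q(s)\|_{H^1}\le1/\ep$. The remaining times have measure $\ls\ep^2$.

Set $\tilde z(s)=z^\eta(s)$ if $s$ is good and $\tilde z(s)=0$ otherwise. Let $\tilde\vt=e^{\tilde z_0}-1$. By Jensen's inequality $0\le\tilde\vt\le\vt^\eta$. Consequently
$$\|\tilde\vt\|_\infty+\|\tilde z\|_{W^{1,\infty}}\le C/(\ep\eta)=C\ep^{-10}.$$
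Choose a smooth kernel $\zeta(t,s)\ge0$ on $[0,T]^2$, supported in $|t-s|\le\tau$, such that $\iT\zeta(t,s)\,{\rm d}s=1$, $\zeta\le C/\tau$ and $|\pt\zeta|\le C/\tau^2$. Define
$$\pi_\ep(t,x)=\iT\zeta(t,s)\,\Pi\big(\vr(t,x),\tilde z(s,x)\big)\,{\rm d}s .$$
The two pointwise bounds follow by differentiation, using $\dot\vr=-\vr\delta$. It remains to estimate the integral of $\|P(t,s)\|_2^2$ against $\zeta\,{\rm d}s\dt$, where $P(t,s)=\pi(t)-\Pi(\vr(t),\tilde z(s))$.

We always have $\|P(t,s)\|_4\ls\|\vt(t)\|_4+\|\vt(s)\|_4$. By H\"older's inequality and the bound for $\iT\|\vt\|_4^{5/2}\dt$, the pairs in which $t$ or $s$ is not good contribute $\ls(\ep^2)^{1/5}$.

{\it Step 3.} Let $t$ and $s$ be good. Put $\tilde z=\tilde z(s)$, $\varphi=z^\eta(t)-\tilde z$, and
\begin{align*}
J&=\Phi(\vr(t),z(t))-\Phi(\vr(t),\tilde z)\\
&=\big[\Phi(\vr(t),z(t))-\Phi(\vr(s),z(s))\big]+\big[\Phi(\vr(s),z(s))-\Phi(\vr(s),\tilde z)\big]+\big[\Phi(\vr(s),\tilde z)-\Phi(\vr(t),\tilde z)\big].
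\end{align*}
At good times $\|z-z^\eta\|_2\le C\eta/\ep$, and $\|J\|_2+\|\varphi\|_2\ls1/\ep$. So \eqref{mono} gives $\|J\|_2^2\ls|\iO J\cdot\varphi|+\eta\ep^{-2}$. The middle bracket is $\ls\eta/\ep$ in $L^2$. To the other two we apply \eqref{weaktime}, and find
$$\|J\|_2^2\ls\ep^{-2}\Big(\eta+\eta^{-2}\Big|\int_s^t\ell\Big|\Big).$$
The integral of the right-hand side against $\zeta\,{\rm d}s\dt$ is $\ls\ep^{-2}(\eta+\tau\eta^{-2})\ls\ep^7$.

Finally, $|P|\le C(1+\vt(t)+\tilde\vt(s))|J|$. Thus $\|P\|_1\ls\|J\|_2/\ep$ and $\|P\|_4\ls1/\ep$, so that $\|P\|_2^2\ls\ep^{-2}\|J\|_2^{2/3}$. By Jensen's inequality the good pairs contribute $\ls\ep^{-2+7/3}=\ep^{1/3}$. $\Box$

\subsection{Estimates of the velocity}

We now regard the momentum equation as a linear equation and interpolate, an idea due to Hoff \cite{H2}. The $H^1$ estimate below is a linear version of the one in \cite{VK,HL}.

\begin{Lemma}\label{Lvel}
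For every $\ep\in(0,\ep_0]$ we can write $\vu=\vv_\ep+\vw_\ep$, where
\begin{equation}\label{split}
\sup_t\|\sqrt\vr\,\vw_\ep\|_2+\|\nabla\vw_\ep\|_{L^2((0,T)\times\Omega)}\ls\ep^{1/6},\qquad
\sup_t\|\vv_\ep\|_{H^1}+\|\nabla\vv_\ep\|_{L^4((0,T)\times\Omega)}\le\Xi\ep^{-40}.
\end{equation}
Moreover, for an absolute constant $p_0\in(2,4)$,
\begin{equation}\label{p0}
\sup_t\|\sqrt\vr\,\vu\|_{p_0}+\iT\|\vu\|_{W^{1,p_0}}^{p_0}\dt\le\Xi .
\end{equation}
\end{Lemma}

\pf Let $\vv=\vv_\ep$ solve
$$\vr\dot\vv=\Div\big(2\mu{\bf D}(\vv)+\nu(\vr)\Div\vv\,\mathbb I\big)-\nabla\pi_\ep,\qquad\vv(0)=\vu^0,$$
where the dot still refers to $\vu$. On $[0,T]$ this is a linear parabolic system with smooth coefficients, so $\vv$ exists and is smooth. Testing the equation for $\vw_\ep=\vu-\vv$ with $\vw_\ep$ gives the first half of \eqref{split}. Put
$$d=\Div\vv,\quad\chi=\curl\vv,\quad G=\lambda d-\pi_\ep,\quad f=\frac G{\sqrt\lambda},\quad A^2=\iO(\mu\chi^2+f^2),\quad B^2=\iO\vr|\dot\vv|^2 .$$
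Testing the equation with $\vv$ gives $\sup_t\|\sqrt\vr\,\vv\|_2^2+\iT A^2\dt\ls1$. The equation can be written as
\begin{equation}\label{Helm}
\vr\dot\vv=\nabla G+\mu\nabla^\perp\chi,\qquad\nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
Hence $\|\nabla G\|_2+\|\nabla\chi\|_2\ls B$, while $\|G\|_2\le CR^{\beta/2}A$.

We interpolate $\|f\|_4$ between $\|f\|_2$ and $\|f\|_{\beta+2}\le C\|G\|_{\beta+2}$ and apply \eqref{GN} to $G$. This gives
$$\|f\|_4\le CA^{\frac12-\frac1\beta}\|G\|_2^{\frac1\beta}\|G\|_{H^1}^{\frac12}\le CR^{\frac12}A^{\frac12}\|G\|_{H^1}^{\frac12}.$$
The power of $R$ does not depend on $\beta$. Since $|d|\le C(|f|+|\pi_\ep|)$, we conclude that
\begin{equation}\label{L4}
\|f\|_4^2+\|\nabla\vv\|_4^2\ls AB+R^{\beta/2}A^2+\ep^{-80},\qquad\|\nabla\vv\|_2\ls A+\ep^{-40}.
\end{equation}

Testing \eqref{Helm} with $\dot\vv$ gives $B^2=-\iO G\Div\dot\vv-\mu\iO\chi\curl\dot\vv$. With $\gamma=\vr\nu'/\lambda\in[0,\beta]$ we have
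\begin{gather*}
\Div\dot\vv=\dot d+\delta d-\{u_1,v_2\}-\{v_1,u_2\},\qquad\curl\dot\vv=\dot\chi+O(|\nabla\vu||\nabla\vv|),\\
\dot d=\frac{\dot G+\dot\pi_\ep}\lambda+\gamma\delta d,\qquad\iO\frac{G\dot G}\lambda=\frac12\Dt\iO f^2-\frac12\iO(1+\gamma)\delta f^2 .
\end{gather*}
Also $|Gd|\le C(f^2+\pi_\ep^2)$. Using \eqref{Wente} for the two Jacobians, we obtain
$$\frac12\Dt A^2+B^2\le C\iO|\nabla\vu|\big(f^2+|\nabla\vv|^2+\pi_\ep^2\big)+CA\|\dot\pi_\ep\|_2+C\|\nabla G\|_2\|\nabla\vu\|_2\|\nabla\vv\|_2 .$$
By \eqref{L4}, Lemma~\ref{Lapprox} and Young's inequality,
$$\Dt A^2+B^2\ls\|\nabla\vu\|_2^2A^2+R^\beta A^2+\ep^{-80}(1+\|\vu\|_{H^1}^2).$$
We treat $R^\beta A^2$ as a source term, because $\iT A^2\dt\ls1$ is already known. Gronwall's lemma then gives $\sup_tA^2+\iT B^2\dt\le\Xi\ep^{-80}$. Together with \eqref{L4}, this is the second half of \eqref{split}.

For \eqref{p0}, let $\ep_j=2^{-j}\ep_0$ and write $\vu=\vv_{\ep_0}+\sum_{j\ge0}(\vv_{\ep_{j+1}}-\vv_{\ep_j})$. Let $\sigma=1/300$ and $1/p_0=(1-\sigma)/2+\sigma/4$. Interpolate between the two halves of \eqref{split}. The gradient of the $j$-th term in $L^{p_0}((0,T)\times\Omega)$, and its product with $\sqrt\vr$ in $L^\infty(0,T;L^{p_0})$, are then bounded by $\Xi\ep_j^{(1-\sigma)/6-40\sigma}$. The exponent is positive, so the series converges. $\Box$

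\subsection{Estimate of the density}

From now on $G=\lambda\delta-\pi$ and $\chi=\curl\vu$, so that $\vr\dot\vu=\nabla G+\mu\nabla^\perp\chi$. As in \cite{VK,De,HL}, we introduce
$$\Lambda(\vr)=2\mu\log\vr+\frac{\vr^\beta}\beta,\qquad\psi=\Delta^{-1}\Div(\vr\vu),\qquad
\mathcal C=u_i\partial_i\partial_j\Delta^{-1}(\vr u_j)-\partial_i\partial_j\Delta^{-1}(\vr u_iu_j),$$
with summation over $i$ and $j$. The continuity equation gives $\dot\Lambda=-G-\pi$. The momentum equation gives $G=\bar G+\dot\psi-\mathcal C$. Therefore
\begin{equation}\label{transport}
\dot\Lambda+\dot\psi=\mathcal C-\bar G-\pi .
\end{equation}

\begin{Lemma}\label{Lcomm}
We have $\sup_t\|\psi\|_\infty+\iT\|\mathcal C\|_\infty\dt\ls1$ and $\iT|\bar G|\dt\ls R^{\beta/2}$.
\end{Lemma}

\pf The last bound follows from $\bar G=\iO(\nu\delta-\pi)$ and Lemma~\ref{Lenergy}.

Let $\Gamma$ be the Green function of the torus. It satisfies $|\nabla^j\Gamma(x)|\le C|x|^{-j}$ for $j=1,2$. Put $s=1-2/p_0$. Splitting the convolution at a radius $r<1/2$, we get
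$$\|\psi\|_\infty\le C\|\vr\vu\|_2\log^{1/2}(1/r)+Cr^s\|\vr\vu\|_{p_0}.$$
By \eqref{p0}, the choice $r=\Xi^{-1/s}$ gives $\|\psi\|_\infty\ls1$.

Let $U=e+\|\vu\|_{W^{1,p_0}}$, which bounds the $C^s$ norm of $\vu$. We have
$$\mathcal C(x)=\iO\partial_i\partial_j\Gamma(x-y)\big(u_i(x)-u_i(y)\big)(\vr u_j)(y)\,{\rm d}y .$$
Splitting at $r=U^{-2/s}$ and using \eqref{BW}, we find
$$\|\mathcal C\|_\infty\ls\|\vu\|_\infty Ur^s+\|\vu\|_\infty^2\log(1/r)\ls(1+\|\vu\|_{H^1}^2)\log^2U .$$
Fix $\Xi$ such that $\iT U^{p_0}\dt\le\Xi$. At the times when $U\le\Xi^{2/(p_0-2)}$ we have $\log^2U\ls1$, and Lemma~\ref{Lenergy} applies. At the remaining times $(1+\|\vu\|_{H^1}^2)\log^2U\le CU^2\log^2U\le CU^{p_0}/\Xi$, whose integral is at most $C$. $\Box$

\medskip\noindent{\it Proof of Theorem~\ref{dens}.} Integrate \eqref{transport} along particle paths. Since $\pi\ge0$, Lemma~\ref{Lcomm} gives
$$R^\beta\le CR^{c+\beta/2},$$
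where $c$ depends only on $N$. Put $\beta_0=\max\{2,2c\}$. If $\beta>\beta_0$, then $R$ is bounded independently of $T$. The bound for $\nabla\vu$ is \eqref{p0}. $\Box$

\section{Further estimates}\label{s5}

From now on $M$ is constant. Since $R\le C$, the symbols $\ls$ and $\Xi$ now simply stand for constants independent of $T$. Note that $\vr$ is not yet bounded from below. We put
\begin{gather*}
a=1+\|\vu\|_{W^{1,p_0}}^2+\|\vt\|_{H^1}^2+\|q\|_{H^1}^2,\qquad y=1+\|\sqrt\vr\,\dot\vu\|_2^2+\|\nabla K\|_2^2,\qquad b=\iO\vr\sum_k\frac{\dot Y_k^2}{Y_k},\\
\cY=\sup_ty+\iT\Big(\|\nabla\dot\vu\|_2^2+\iO\vr\kappa\dot\vt^2\Big)\dt,\qquad\Theta=\sup_{[0,T]\times\Omega}\vt .
\end{gather*}
We know that $\iT a\dt\ls1$. For any vector field ${\bf Z}$ we have the identity
\begin{equation}\label{comm}
\pt\Div{\bf Z}+\Div(\vu\Div{\bf Z})=\Div\big(\dot{\bf Z}+\delta{\bf Z}-{\bf Z}\cdot\nabla\vu\big).
\end{equation}

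\subsection{Estimates of the material derivatives}

\begin{Lemma}\label{Lfixed}
At every time, and for every $p<\infty$,
$$\|K\|_{H^1}+\|\nabla\vu\|_p\ls y^{1/2},\qquad\|\vt\|_p\ls y^{1/6},\qquad\|\nabla\vu\|_4^4+\|\vt\|_4^4+\|h\|_2^2\ls ay .$$
There are $r>1$ and $\varsigma>0$ such that $\|\nabla\vu\|_{2r}^2\ls y^{1/2-\varsigma}$ and $\|h\|_r\ls y^{1/2}$.
\end{Lemma}

\pf The bound for $K$ follows from \eqref{Poin}, as for $V$ in Lemma~\ref{Lenergy}. The bound for $\vt$ then follows from $\vt^3\ls1+K$. Testing the momentum equation with $\vw_\ep$, we obtain
$$\iO\vS:\nabla\vu=\iO\pi\delta+\iO(\vS-\pi\mathbb I):\nabla\vv_\ep-\iO\vr\dot\vu\cdot\vw_\ep .$$
By \eqref{split}, $\|\nabla\vu\|_2^2\ls y^{1/3}+\ep^{-80}+\ep^{1/6}y^{1/2}$. The choice $\ep=\ep_0y^{-1/240}$ gives
\begin{equation}\label{gain}
\|\nabla\vu\|_2^2\ls y^{1/2-1/1440}.
\end{equation}
Next, $\|G\|_{H^1}^2+\|\chi\|_{H^1}^2\ls y$ and $\|G\|_2^2+\|\chi\|_2^2\ls a$. Also $\|\nabla\vu\|_p\ls\|G\|_p+\|\chi\|_p+\|\vt\|_p$ and $|h|\ls1+\vt^2+|\nabla\vu|^2$. With \eqref{GN}, this gives the remaining bounds in the display. The last assertion follows by interpolating \eqref{gain} with $\|\nabla\vu\|_4^2\ls y$. $\Box$

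\begin{Lemma}\label{Lmat}
We have $\sup_t\|q\|_{H^1}^2+\iT b\dt\ls\cY^{1/2}$ and $\cY\ls1+\Theta^2\cY^{1/2}$.
\end{Lemma}

\pf {\it The species.} We test \eqref{Y} with $\dot q$. Since $\dot Y\in X$ and $\dot\vr_k/\vr_k=\dot Y_k/Y_k-\delta$,
$$\dot Y\cdot\dot q=\sum_k\frac1{m_k}\Big(\frac{\dot Y_k^2}{Y_k}-\delta\dot Y_k\Big)\ge\frac1C\sum_k\frac{\dot Y_k^2}{Y_k}-C\delta^2 .$$
Because $M$ is constant and symmetric,
$$\iO M\Delta q\cdot\dot q=-\frac12\Dt\iO M\nabla q:\nabla q+O\Big(\iO|\nabla\vu||\nabla q|^2\Big).$$
By \eqref{GN} the error is $\ls\|\nabla\vu\|_2\|\nabla q\|_2\|\Delta q\|_2$, and \eqref{Y} gives
\begin{equation}\label{Dq}
\|\Delta q\|_2\ls1+b^{1/2}.
\end{equation}
In the reaction term we integrate by parts in time:
$$\iO\omega\cdot\dot q=\Dt\iO\omega\cdot q-\iO(\dot\omega+\delta\omega)\cdot q,\qquad|\dot\omega+\delta\omega|\ls\vr|\dot\vt|+\vr|\dot Y|+|\delta| .$$
For a large constant $C_1$, the functional $\mathcal Q=C_1+\iO(\frac12M\nabla q:\nabla q-\omega\cdot q)$ is comparable to $1+\|q\|_{H^1}^2$, by Lemma~\ref{Lenergy}. We have shown that
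$$\mathcal Q'+b/C\ls a\mathcal Q+a^{1/2}\|\sqrt\vr\,\dot\vt\|_2 .$$
Gronwall's lemma gives the first assertion.

{\it The velocity.} Following Hoff \cite{H1}, we apply $\pt+\Div(\vu\,\cdot)$ to the momentum equation, use \eqref{comm}, and test with $\dot\vu$. Here $\dot\vS=2\mu{\bf D}(\dot\vu)+\nu\Div\dot\vu\,\mathbb I+O(|\nabla\vu|^2)$ and $|\dot\pi|\ls\vr|\dot\vt|+\vt\vr|\dot Y|+\vt|\delta|$. By Lemma~\ref{Lfixed},
\begin{equation}\label{u2}
\Dt\|\sqrt\vr\,\dot\vu\|_2^2+\mu\|\nabla\dot\vu\|_2^2\ls ay+\iO\vr\kappa\dot\vt^2+\Theta^2b .
\end{equation}

{\it The temperature.} We test \eqref{T} with $\dot K=\kappa\dot\vt$. As in \cite{WZ}, the viscous heating $H=\vS:\nabla\vu$ is integrated by parts in time. This gives
$$\Dt\iO\Big(\frac12|\nabla K|^2-HK\Big)+c_v\iO\vr\kappa\dot\vt^2\le C\iO|\nabla\vu||\nabla K|^2+\iO K|\dot H+\delta H|+\iO|h-H|\,\kappa|\dot\vt| .$$
The first term on the right is $\ls(ay)^{1/2}\|\Delta K\|_2$, and
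\begin{equation}\label{DK}
\|\Delta K\|_2^2\ls\iO\vr\kappa\dot\vt^2+ay .
\end{equation}
Let $1/p+1/p_0=1/2$. Since $|\dot H+\delta H|\ls|\nabla\vu||\nabla\dot\vu|+|\nabla\vu|^3$, the second term is
$$\ls\|K\|_p\|\nabla\vu\|_{p_0}\big(\|\nabla\dot\vu\|_2+\|\nabla\vu\|_4^2\big)\ls(ay)^{1/2}\|\nabla\dot\vu\|_2+ay .$$
For the third we use $|h-H|\ls\vr(1+\vt)(1+|\delta|)$ and $\kappa(1+\vt)^2\ls(1+K)^2$. It is at most $\frac{c_v}4\iO\vr\kappa\dot\vt^2+Cay$.

We add a small multiple $\iota$ of \eqref{u2} and put
$$\mathcal E=C_2+\iota\|\sqrt\vr\,\dot\vu\|_2^2+\iO\Big(\frac12|\nabla K|^2-HK\Big).$$
With $r'=r/(r-1)$, Lemma~\ref{Lfixed} gives $\iO HK\ls\|\nabla\vu\|_{2r}^2\|K\|_{r'}\ls y^{1-\varsigma}$. So $\mathcal E$ is comparable to $y$ if $C_2$ is large, and
$$\mathcal E'+\frac1C\Big(\|\nabla\dot\vu\|_2^2+\iO\vr\kappa\dot\vt^2\Big)\ls a\mathcal E+\Theta^2b .$$
Gronwall's lemma and the first assertion give the second. $\Box$

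\subsection{Estimates of the temperature and positivity of the density}

\begin{Lemma}\label{Ltemp}
We have $1/\vr\ls\log^{1/2}(e+\cY)$ and $\Theta\ls\cY^{1/6}\log(e+\cY)$.
\end{Lemma}

\pf Along a particle path put $Z=\Lambda(\vr)+\psi-\int_0^t(\mathcal C-\bar G)$. By Lemma~\ref{Lcomm} we have $|Z-2\mu\log\vr|\le C$, and by \eqref{transport} we have $Z'=-\pi$. Thus $(e^{-Z/2\mu})'\ls\pi/\vr\ls\vt$, and
$$\frac1\vr\ls1+\iT\|\vt\|_\infty\dt\ls\iT a^{1/2}\log^{1/2}(e+\|K\|_{H^2})\dt$$
by \eqref{BW}. According to \eqref{DK}, $\iT\|K\|_{H^2}^2\dt\ls\cY$. The first assertion follows from the inequalities of Cauchy--Schwarz and Jensen.

The second assertion is proved by a Moser--Alikakos iteration \cite{Al}. Let $\vr_*=\min\{1,\inf\vr\}$, where the infimum is over $[0,T]\times\Omega$. By Lemma~\ref{Lfixed} there is $L\ls\cY^{1/6}$ with $L\ge1+\max\vt^0$ and $L^3\ge\sup_t\|h\|_r$. For $j\ge2$ put
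$$W=\max\{\vt/L,1\},\qquad f=W^{j/2},\qquad\Psi_j=\frac{W^j-1}j-(W-1).$$
We test \eqref{T} with $W^{j-1}-1$ and divide by $L^3$. Since $\kappa\ge L^2/C$ on $\{W>1\}$,
$$\frac{c_v}{L^2}\Dt\iO\vr\Psi_j+\frac1{Cj}\|\nabla f\|_2^2\le\|f\|_{2r'}^2 .$$
We add $\iO\vr\Psi_j\le C\|f\|_{2r'}^2$ to both sides. The second inequality in \eqref{GN} and Young's inequality then give
$$\frac{c_v}{L^2}\Dt\iO\vr\Psi_j+\iO\vr\Psi_j\le Cj^{2r'-1}\|f\|_1^2 ,$$
with $C$ independent of $j$. Now $\Psi_j=0$ at $t=0$, and $W^j\le j\Psi_j+jW$. Hence the numbers $I_j=\sup_t\iO W^j\ge1$ satisfy
$$I_j\le C\vr_*^{-1}j^{2r'}I_{j/2}^2,\qquad I_1\le C\vr_*^{-1}.$$
Iterating along $j=2^i$ gives $\sup W\le C\vr_*^{-2}$, that is, $\Theta\ls L\vr_*^{-2}$. $\Box$

\medskip
Lemmas~\ref{Lmat} and \ref{Ltemp} give $\cY\ls1+\cY^{5/6}\log^2(e+\cY)$. Therefore $\cY\ls1$. Collecting the estimates, including \eqref{Dq} and \eqref{DK}, we have for every $p<\infty$
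\begin{equation}\label{all}
\begin{gathered}
\vr+\frac1\vr+\vt\ls1,\qquad\sup_t\big(\|\vu\|_{W^{1,p}}+\|h\|_p+\|q\|_{H^1}\big)\ls1,\\
\iT\big(\|\dot\vu\|_{H^1}^2+\|\dot\vt\|_2^2+\|K\|_{H^2}^2+\|q\|_{H^2}^2+b\big)\dt\ls1 .
\end{gathered}
\end{equation}

\begin{Lemma}\label{Lgrad}
For every $p\in(2,\infty)$ we have $\iT\|\delta\|_\infty^2\dt+\sup_t\|\nabla\vr\|_p\ls1$. Moreover $1/\vt\ls1$.
\end{Lemma}

\pf We argue as in \cite{HLX}. Since $\|\nabla G\|_p+\|\nabla\chi\|_p\ls\|\dot\vu\|_p$, the function
$$\phi=1+\|G\|_{W^{1,p}}+\|\chi\|_{W^{1,p}}+\|\nabla\vt\|_p+\|\nabla q\|_p$$
is bounded in $L^2(0,T)$. Put $Z=e+\|\nabla\vr\|_p$. We have $\delta=(G+\pi)/\lambda$, and $|\nabla\pi|\ls|\nabla\vr|+|\nabla\vt|+|\nabla q|$ by \eqref{Rdef}. Hence $\|\delta\|_\infty+\|\chi\|_\infty\ls\phi$ and $\|\nabla^2\vu\|_p\ls\phi Z$. The continuity equation and \eqref{BKM} give
$$Z'\ls\|\nabla\vu\|_\infty Z+\|\nabla^2\vu\|_p\ls\phi\log(e+\phi)\,Z\log Z ,$$
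so $Z$ is bounded. Finally, $h\ge-C\vr\vt(1+\|\delta\|_\infty)$ by \eqref{rates2}. The minimum principle for \eqref{T} then bounds $\vt$ from below. $\Box$

\subsection{Estimates of the species densities}

The bound $q\in L^\infty(0,T;H^1)$ does not keep the mass fractions away from zero. We therefore differentiate \eqref{Y} once more. The cubic term that appears is treated by a logarithmic interpolation in the spirit of Desjardins \cite{De}.

\begin{Lemma}\label{Lspec}
We have $\sup_t(\|q\|_{H^2}+\|\pt q\|_2)\ls1$. In particular $1/\vr_k\ls1$ for all $k$.
\end{Lemma}

\pf Let $w_k=\dot Y_k/Y_k$. From \eqref{Rdef} we get $w_k-\delta=m_k(\dot q_k+\dot\xi)$. Together with $\sum_kY_kw_k=0$ and $\dot q\in X$, this gives
\begin{equation}\label{wq}
|w|\ls|\dot q|+|\delta|,\qquad|\dot q|\ls|w|+|\delta| .
\end{equation}
By \eqref{all}, at each time $|q|\le C$ on a set of measure at least $1/2$. On this set all $Y_k$ are bounded from below. So \eqref{wq} and \eqref{Poin} show that
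\begin{equation}\label{Wq}
W:=1+\|\dot q\|_{H^1}\ls1+b^{1/2}+\|\nabla\dot q\|_2 .
\end{equation}

Applying $\pt+\Div(\vu\,\cdot)$ to \eqref{Y} and using \eqref{comm}, we obtain
$$\vr\ddot Y=M\Delta\dot q+M\Div\big((\delta\mathbb I-2{\bf D}(\vu))\nabla q\big)+\dot\omega+\delta\omega .$$
We test with $\dot q$ and use
$$\ddot Y\cdot\dot q=\sum_k\frac{\ddot Y_k(w_k-\delta)}{m_k},\qquad\ddot Y_kw_k=\frac12(Y_kw_k^2)^{\textstyle\cdot}+\frac12Y_kw_k^3 .$$
For a large constant $C_3$, the functional
$$\mathcal B=C_3+\iO\vr\sum_k\frac1{m_k}\Big(\frac12Y_kw_k^2-\delta\dot Y_k\Big)$$
is at least $1$ and is comparable to $1+b$. It satisfies
\begin{equation}\label{B}
\mathcal B'+\frac1C\|\nabla\dot q\|_2^2\ls\iO\sum_kY_k|w_k|^3+F+F^{1/2}W,
\end{equation}
where $F=1+b+\|\dot\delta\|_2^2+\|\dot\vt\|_2^2+\|\nabla\vu\|_4^2\|\nabla q\|_4^2$. Since $\dot\delta=\Div\dot\vu+O(|\nabla\vu|^2)$, \eqref{all} gives $\iT F\dt\ls1$.

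Let $\varphi=\sum_kY_kw_k^2$. Then $\|\varphi\|_1\ls\mathcal B$, and $\|\varphi\|_2\ls W^2$ by \eqref{wq}. For $p\ge8$, H\"older's inequality and the last inequality in \eqref{GN} give
$$\iO\sum_kY_k|w_k|^3\ls\iO\varphi(|\delta|+|\dot q|)\ls\|\delta\|_\infty\mathcal B+\sqrt p\;\mathcal B^{1-2/p}W^{1+4/p},$$
with constants independent of $p$. Choose $p=8+\log\mathcal B$. By Young's inequality, for every $\epsilon>0$ the last term is at most
$$\epsilon W^2+C_\epsilon\,p^{\frac p{p-4}}\mathcal B^{2+\frac4{p-4}}\le\epsilon W^2+C'_\epsilon\,\mathcal B^2(1+\log\mathcal B).$$
With \eqref{Wq} and $\epsilon$ small, \eqref{B} becomes
$$\mathcal B'\ls F+(\mathcal B+\|\delta\|_\infty)\,\mathcal B\,(1+\log\mathcal B).$$
The functions $F$, $\mathcal B$ and $\|\delta\|_\infty$ are bounded in $L^1(0,T)$. Hence $\mathcal B$ is bounded.

By \eqref{Dq}, $q$ is bounded in $L^\infty(0,T;H^2)$, and so it is bounded pointwise. Then \eqref{Rdef} bounds each $\vr_k$ from below, and \eqref{wq} bounds $\dot q$ and $\pt q$ in $L^\infty(0,T;L^2)$. $\Box$

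\section{Continuation of the solution}\label{s6}

We now prove Theorem~\ref{main}. Suppose that the maximal time of existence $T_*$ is finite. All bounds of Section~\ref{s5} hold on $[0,T_*)$. In particular, $(\vr,\vu,\vt,q)$ stays in a compact subset of $\{\vr>0,\ \vt>0\}$.

\medskip\noindent{\bf (i) H\"older continuity.} By Lemmas~\ref{Lgrad} and \ref{Lspec}, the functions $\vr$ and $q$ are bounded in $L^\infty(0,T_*;W^{1,4})$, and their time derivatives are bounded in $L^\infty(0,T_*;L^2)$. So they are uniformly H\"older continuous in space and time. The function $K$ solves
$$\pt K+\vu\cdot\nabla K-\frac\kappa{c_v\vr}\Delta K=\frac{\kappa h}{c_v\vr}.$$
This scalar equation is uniformly parabolic, with bounded drift and with right-hand side in $L^3((0,T_*)\times\Omega)$. By the Krylov--Safonov theorem \cite{KS}, its bounded solution $K$ is uniformly H\"older continuous as well.

\medskip\noindent{\bf (ii) Higher regularity.} The unknown $\mathcal V=(\vu,K,q)$ solves a system
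\begin{equation}\label{V}
\pt\mathcal V+\vu\cdot\nabla\mathcal V-\mathcal A(\vr,K,q)\nabla^2\mathcal V=\mathcal N(\vr,\mathcal V,\nabla\vr,\nabla\mathcal V),
\end{equation}
where $\mathcal N$ is a polynomial in the gradients and is affine in $\nabla\vr$. The principal part has three diagonal blocks:
$$\vr^{-1}\big(\mu\Delta+(\mu+\nu)\nabla\Div\big),\qquad\frac\kappa{c_v\vr}\Delta,\qquad(D_q\cR)^{-1}M\Delta .$$
The eigenvalues of $(D_q\cR)^{-1}M$ on $X$ are positive. So the system is parabolic in the sense of Petrovskii, and by (i) its principal coefficients are uniformly continuous. For such a linear system with bounded drift, the $W^{2,1}_p((0,t)\times\Omega)$ norm of a solution is bounded by the $L^p$ norm of the right-hand side and the $W^{2,p}$ norm of the initial value \cite{So}. The constant is independent of $t<T_*$.

We claim that for every $m\ge0$ and every $p<\infty$,
\begin{equation}\label{Pm}
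\vr\in L^\infty(0,T_*;W^{m+1,p}),\qquad\mathcal V\in L^p(0,T_*;W^{m+2,p}),\qquad\pt\mathcal V\in L^p(0,T_*;W^{m,p}).
\end{equation}
For $m=0$, the bound for $\vr$ is Lemma~\ref{Lgrad}. We apply the linear estimate first to $K$ and then to $\vu$ and $q$; by \eqref{all} and Lemma~\ref{Lspec} the right-hand sides lie in every $L^p$. In particular, $\nabla\mathcal V$ is bounded.

Let $m\ge1$ and assume \eqref{Pm} for $m-1$. Then the derivatives of $\vr$ of order at most $m$, and those of $\mathcal V$ of order at most $m+1$, belong to $L^p((0,T_*)\times\Omega)$ for every finite $p$. So do all their products. Differentiate \eqref{V} $m$ times in space. The only term on the right that is not of this kind is $\nabla^{m+1}\vr$ with a bounded coefficient. Hence
$$\int_0^t\big(\|\mathcal V\|_{W^{m+2,p}}^p+\|\pt\mathcal V\|_{W^{m,p}}^p\big)\le C+C\int_0^t\|\nabla^{m+1}\vr\|_p^p .$$
In the same way, differentiating the continuity equation $m+1$ times gives
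$$\|\nabla^{m+1}\vr(t)\|_p^p\le C+C\int_0^t\big(\|\nabla^{m+1}\vr\|_p^p+\|\vu\|_{W^{m+2,p}}^p\big).$$
Gronwall's lemma yields \eqref{Pm} for $m$.

\medskip\noindent{\bf (iii) Conclusion.} By \eqref{Pm} with $m=4$, the $H^4$ norm of $(\vr,\vu,\vt,q)$ is bounded on $[0,T_*)$. The local theory recalled in Section~\ref{s3} therefore extends the solution beyond $T_*$, which is a contradiction. Uniqueness is part of the local theory. $\Box$

\end{document}
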